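# Near-linear additive and constant-factor hardness of approximating pebbling price

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every ε > 0, the standard, reversible and black-white pebbling prices of an n-vertex DAG of fan-in 2 are PSPACE-hard to approximate within an additive term n^{1−ε}. In particular, black-white pebbling is PSPACE-complete for fan-in 2. All three prices are also NP-hard to approximate within any factor below √2, and within any constant factor under the Unique Games Conjecture.

## 1. Introduction

Let G be a DAG with a single sink and fan-in at most 2. We consider three pebble games on G.

- In the *standard* game, a pebble may be placed on a vertex whose predecessors all carry pebbles, and may be removed at any time. The goal is to go from the empty graph to a single pebble on the sink.
- The *reversible* game has the same goal, but a removal also requires all predecessors to carry pebbles.
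- In the *black-white* game, black pebbles obey the standard rules. A white pebble may be placed on any empty vertex, and may be removed only when all predecessors carry pebbles. A play starts and ends with the empty graph and must pebble the sink.

The least numbers of pebbles needed are denoted Peb(G), Rev(G) and BW(G). They satisfy

$$\mathrm{BW}(G)\le \mathrm{Peb}(G)\le \mathrm{Rev}(G).$$

### Previous results

Gilbert, Lengauer and Tarjan [GLT] proved that computing Peb is PSPACE-complete. Chan, Lauria, Nordström and Vinyals [CLNV] proved the same for Rev, and showed that both prices are PSPACE-hard to approximate within any additive constant. Demaine and Liu [DL] improved the additive term to n^{1/3−ε} for Peb. For BW, Hertel and Pitassi [HP] proved PSPACE-completeness when the fan-in is unbounded. The bounded fan-in case is listed as open in [CLNV] and [DL].

The paper [CLNV] asks whether a *multiplicative* approximation is hard for polynomial time. To my knowledge, no constant-factor hardness was known for any of the three prices. Conditional results of this kind exist for two other measures: one-shot pebbling [WAPL] and cumulative pebbling cost [BLZ].

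### New results

In both theorems the input is an integer s and an n-vertex single-sink DAG G of fan-in at most 2. Reductions are polynomial-time many-one reductions.

**Theorem 1.** For every fixed ε > 0, it is PSPACE-hard to distinguish

$$\mathrm{Rev}(G)\le s\qquad\text{from}\qquad \mathrm{BW}(G)\ge s+n^{1-\varepsilon}.$$

**Theorem 2.** Fix C > 1 and consider the problem of distinguishing

$$\mathrm{Rev}(G)\le s\qquad\text{from}\qquad \mathrm{BW}(G)\ge Cs .$$

(a) The problem is NP-hard if C < √2.

(b) Assuming the Unique Games Conjecture, it is NP-hard for every C.

Each theorem applies to all three prices at once. The exponent in Theorem 1 is optimal, since every price is at most n. Black-white pebbling is in PSPACE by Savitch's theorem, so Theorem 1 shows that it is PSPACE-complete for fan-in 2. By [Cha], both theorems also apply to the Dymond–Tompa and Raz–McKenzie games and to the resolution depth of 3-CNF formulas.

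Theorem 2 answers the question of [CLNV]. A proof of the Unique Games Conjecture was announced in September 2026 [OAI]. Granting that proof, part (b) is unconditional. Nothing else here depends on it.

I do not prove PSPACE-hardness for a constant multiplicative factor. That question remains open.

### Method

We introduce a cut game with deadlines, and prove a composition theorem that converts its value into pebbling price (Section 4). We then use the theorem in three ways.

1. A trivial game yields graphs of near-linear size on which the three prices almost coincide (Section 5).
2. A game encoding a quantified Boolean formula yields Theorem 1 (Section 6).
3. A game encoding DAG vertex deletion, composed repeatedly, yields Theorem 2 (Section 7).

Several ideas come from earlier work. Nested time intervals, the superconcentrator argument and recursive doubling go back to [PTC, GT, LT]. Using expensive subgraphs to control when a vertex can be pebbled, and representing a literal by two nodes, follow [GLT, CLNV]. The vertex splitting in Lemma 8 adapts the "molding" of [CLNV]. With one choice per round, our cut game is the skew separator problem of [CLLOR]. The use of Ramsey's theorem in Lemma 11 is modelled on [ALMM].

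## 2. Preliminaries

Logarithms have base 2. All gadgets have fan-in at most 2.

### Traces

Consider a finite sequence P₀, P₁, … of vertex sets that begins and ends with the empty set. A vertex v is *pebbled* at time t if v ∈ P_t. A *run* of v is a maximal interval of times at which v is pebbled. The sequence is a *trace* if every run of every vertex v contains a time at which all predecessors of v are pebbled. Its *space* is max |P_t|.

Forgetting the colours in a black-white pebbling gives a trace. Conversely, a trace gives a black-white pebbling of the same space. Start each run with a white pebble, replace it by a black pebble when all predecessors are pebbled, and perform removals before placements. The restriction of a trace to a subgraph is again a trace.

Let J be an interval of times. A vertex is *touched* in J if it is pebbled at some time in J. It is *free* for J if it is pebbled at neither endpoint of J. A touched free vertex has a run inside J, which gives the following fact.

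> (★) If v is touched in J and free for J, then all predecessors of v are touched in J.

### Queries

Suppose the vertices are coloured red and blue, and we may query their colours adaptively. A *violation* is a red vertex whose predecessors are all blue. To *find* a violation, we must have queried it and its predecessors.

To *walk* from a red vertex, query its predecessors and move to a red one. If there is none, we have found a violation. Each step costs at most two queries.

### Results used

**(F1)** [Cha] Rev(G) is the least number of queries that suffices to find a violation in every colouring in which the sink is red. The query to the sink is counted.

**(F2)** [Ben] Let N be a power of two. The Beneš network has N inputs, N outputs, fan-in 2, depth O(log N) and O(N log N) vertices. Any set of inputs is joined to any equally large set of outputs by vertex-disjoint paths.

**(F3)** [GT], with the explicit superconcentrators of [GG]. There are explicit h-vertex DAGs of fan-in 2 and black-white price Ω(h/log h). We use the following form. For a constant c₀ and every integer a ≥ 2, one can construct in time poly(a) a DAG of fan-in 2 with at most c₀a log a vertices, on which every trace that touches all vertices has space at least 6a.

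For a DAG D = (V, A), let τ_q(D) be the least size of a vertex set meeting every path with q+1 vertices.

**(F4)** [KMS] For every γ > 0, it is NP-hard to distinguish τ₁(D) ≤ (1/√2+γ)|V| from τ₁(D) ≥ (1−γ)|V|. This is the hardness of vertex cover, with the edges oriented acyclically.

**(F5)** [Sve, Theorem 1.1] Assume the Unique Games Conjecture. For all q ≥ 1 and γ > 0, it is NP-hard to distinguish τ_q(D) ≤ (1/(q+1)+γ)|V| from τ_q(D) ≥ (1−γ)|V|.

## 3. Three gadgets

In Sections 3–5 we fix an integer S ≥ 1 and a power of two N ≥ 9S. **All traces on gadgets are assumed to have space at most S.** Thus at most 2S vertices fail to be free for any given interval.

A *port* is a list of N distinct vertices. It is *active* in J if more than 2S of its vertices are touched in J. A port that is active in J is active in every interval containing J.

A *tree on* a list of existing vertices is a balanced binary in-tree with those vertices as leaves and with new internal vertices. A tree on one vertex consists of one new successor of that vertex.

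### Mixers

A *mixer* on a port X is a Beneš network whose inputs are X. Its outputs form a new port.

**Lemma 3.** If the output of a mixer is active in J, then all but at most 2S vertices of its input port are touched in J.

*Proof.* Otherwise, join 2S+1 untouched inputs to 2S+1 touched outputs by disjoint paths. One of these paths consists of free vertices. By (★) its first vertex is touched, a contradiction. ∎

### Junctions

A *junction* on ports X¹, …, X^r is built as follows. For each j ≤ N, build a tree on the j-th vertices of these ports. The N roots form a port, which is followed by two mixers in series.

**Lemma 4.** Let p ≥ 1 and N ≥ 9Sp. If the output of the junction is active in J, then J contains p disjoint intervals, in each of which all of X¹, …, X^r are active.

*Proof.* By Lemma 3, at least N−2S ≥ 3Sp vertices of the port between the two mixers are touched in J. Starting from the left, repeatedly cut off from J the shortest interval in which this port is active. Each such interval touches at most 3S vertices of the port, because its last time contributes at most S. The remainder touches at most 2S. Hence we obtain at least p intervals.

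In each interval, at least N−2S roots are touched, by Lemma 3. At least N−4S > 2S of them belong to trees whose new vertices are all free. By (★), all leaves of these trees are touched. ∎

### Stores

A *store* of width W ≤ N on a port X = (X₁, …, X_N) is built as follows. Partition {1, …, N} into W groups, each of size at least ⌊N/W⌋ ≥ N/(2W). For each group:

- build a tree on the vertices X_i with i in the group, and call its root a *bottleneck*;
- for each i in the group, add a vertex X′_i whose only predecessor is this bottleneck.

The new vertices belonging to one group form a *cell*. The output of the store is the output of a mixer on the port X′. Every path through the store passes through a bottleneck.

Fix an integer ℓ ≥ 3. The store is *light* at time t if its cells contain at most (1−2/ℓ)W pebbles in total.

**Lemma 5.** Let N > 4Sℓ². Suppose that the store is light at times t₁ < … < t_ℓ, and that its output is active in each interval [t_i, t_{i+1}]. Then X is active in [t₁, t_ℓ].

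*Proof.* Let F_i be the set of cells that are empty at time t_i. Then |F_i| ≥ 2W/ℓ. By inclusion–exclusion,

$$W\ge \sum_i |F_i|-\sum_{i<j}|F_i\cap F_j|\ge 2W-\sum_{i<j}|F_i\cap F_j| .$$

So |F_i ∩ F_j| ≥ 2W/ℓ² for some i < j. The corresponding groups contain at least N/ℓ² > 4S indices, and all vertices of their cells are free for J = [t_i, t_j].

The output is active in J. By Lemma 3, X′_u is touched in J for more than 2S of these indices u. For each such u, (★) shows that X_u is touched in J. ∎

## 4. Towers and deadline games

### Towers

A *tower* T is a DAG of fan-in at most 2 with an input port consisting of sources and a disjoint output port. Its *body* is the set of non-input vertices, and |T| is its number of vertices.

- T has **lower toll a** if the following holds for every trace of space at most S. Every interval in which the output is active has a subinterval in which the input is active and throughout which the body carries at least a pebbles.
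- T has **upper toll b** if the following holds for every colouring. Given a red output vertex, b queries suffice to find a red input vertex or a violation in the body.

Both properties remain valid when the input port is identified with a port of a larger graph.

**Lemma 6.** From a tower T one can construct a single-sink DAG G of fan-in at most 2, with at most |T|+N vertices, such that:

- if T has lower toll a ≤ S, then BW(G) ≥ a;
- if T has upper toll b, then Rev(G) ≤ b + 2 log N + 1.

*Proof.* Add a tree on the output port, and delete all vertices that have no path to its root. No remaining vertex loses a predecessor.

A black-white pebbling of G with space at most S is therefore a trace on the graph before the deletion. Every vertex is free for the whole time interval, so (★) shows that the output port is active. Hence the space is at least a.

For the upper bound use (F1). Query the sink, walk down the tree, and apply the strategy for T, treating deleted vertices as blue. A red input is a source, hence a violation. ∎

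### Deadline games

A *deadline game* Γ with k rounds consists of:

- a DAG Z of arbitrary fan-in, whose vertices we call *nodes*;
- a positive integer weight w(z) and a deadline δ(z) ∈ {1, …, k+1} for each node z;
- nonempty families 𝓡₁, …, 𝓡_k of node sets, such that every member of 𝓡_{i+1} is contained in every member of 𝓡_i.

In round i, Challenger chooses R_i ∈ 𝓡_i. A *demand path* of this round is a path in Z that starts at a node of deadline at most i and ends in R_i. One-node paths are allowed. Pebbler answers with a set B_i that meets every demand path. At the end, Pebbler pays w(B₁ ∪ … ∪ B_k).

Let val(Γ) be the payment under optimal play. Let val_d(Γ) be the corresponding value when Pebbler need only meet demand paths with at most d nodes. Put

$$g=1+|Z|+\sum_i|\mathcal R_i| .$$

**Theorem 7 (composition).** Let Γ be a deadline game and T a tower. Let K, d ≥ 1 and ℓ ≥ 3 be integers with

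$$N\ge K\max_z w(z)\qquad\text{and}\qquad N\ge 9S(2\ell g)^{d+1}.$$

In time polynomial in N and |T|, one can construct a tower T′ with the following properties.

1. T′ consists of k + Σ_i|𝓡_i| copies of T and O(g²N log N) further vertices.
2. If T has upper toll b, then T′ has upper toll kb + K·val(Γ) + O(g log N).
3. If T has lower toll a, then T′ has lower toll ka + min{a, (1−2/ℓ)K·val_d(Γ)}.

The idea is to put k towers in series and to represent each node by a store. Recomputing a store of deadline j requires passing through k−j+1 other towers. If this happens while j of the main towers carry their tolls, then k+1 tolls are paid at once. The only alternative is to keep a cut of stores pebbled.

*Construction.* A *tower module* on a set of ports is a junction on those ports followed by a copy of T. A *store module* is a junction followed by a store. Let X be a new port of sources. It will be the input of T′.

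- Put E_{k+1} = X. For j = k, …, 1, let E_j be the output of a tower module on E_{j+1}.
- For each node z, in topological order, let Y_z be the output of a store module of width Kw(z). It is built on E_{δ(z)} and on the ports Y_{z′} for all predecessors z′ of z.
- For i = k, …, 1 and R ∈ 𝓡_i, let Y_{i,R} be the output of a tower module. It is built on the ports Y_z for z ∈ R, and on all ports Y_{i+1,R′} with R′ ∈ 𝓡_{i+1}. When i = k, the latter ports are replaced by X.
- The output of T′ is the output of a junction on all ports Y_{1,R}.

There are O(g) junctions and stores, and each junction is built on at most g ports. This proves item 1. We identify each node with its store.

*Proof of item 2.* We stop as soon as we find a violation. From the given red output, walk to a red vertex in some port Y_{1,R₁}. Put Q₀ = ∅.

At the start of round i, we know a red vertex in Y_{i,R_i}, and all bottlenecks of the stores in Q_{i−1} are known to be blue. Treat R_i as Challenger's move, and let B_i be the answer of an optimal Pebbler strategy. Define

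$$Q_i=Q_{i-1}\cup\{z\in B_i:\ \text{some path from } z \text{ to } R_i \text{ avoids } Q_{i-1}\}.$$

Then Q_i meets every demand path of round i. Indeed, such a path meets B_i, and if it avoids Q_{i−1}, its nodes in B_i are added to Q_i.

Query all bottlenecks of the stores in Q_i ∖ Q_{i−1}. There are two cases.

(A) If one of them is red, *descend* from it, as described below.

(B) Otherwise, use the strategy for T in the module of Y_{i,R_i}, and walk through its junction. If we reach some Y_{i+1,R}, begin the next round. If we reach X, stop. If we reach Y_z with z ∈ R_i, descend from there.

To descend, walk through store modules until some port E_j is reached. Then pass through the k−j+1 tower modules between E_j and X. The stores visited form, in reverse order, a path in Z that starts at a node of deadline j. Each of these stores has a red bottleneck.

In case (B), this path ends in R_i and avoids Q_i. Hence j > i, and the number of copies of T used in total is i + (k−j+1) ≤ k.

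In case (A), the path avoids Q_{i−1}. By the definition of Q_i, it extends to a path into R_i that also avoids Q_{i−1}. If i > 1, then R_i ⊆ R_{i−1}, so j > i−1. This inequality is trivial for i = 1. The number of copies of T used is (i−1) + (k−j+1) ≤ k.

Thus the copies of T cost at most kb queries. The bottleneck queries at the starts of rounds number at most K·val(Γ). The walks cross O(g) junctions and stores, each of depth O(log N). This proves item 2.

*Proof of item 3.* Fix a trace of space at most S. We first prove a claim.

**Claim.** Let z₁ → … → z_r be a path in Z. Suppose that an interval J′ contains (2ℓ)^r disjoint intervals, in each of which Y_{z_r} is active and each of z₁, …, z_r is light at some time. Then E_{δ(z₁)} is active in J′.

Split the intervals, in time order, into blocks of 2ℓ. Within a block, choose a time at which z_r is light in each odd-numbered interval. The even-numbered intervals make Y_{z_r} active between consecutive chosen times. By Lemmas 5 and 4, every port on which the module of z_r is built is active in the smallest interval containing the block.

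For r = 1 this proves the claim. For r > 1, these enclosing intervals are (2ℓ)^{r−1} disjoint intervals satisfying the hypothesis for z₁ → … → z_{r−1}. The claim follows by induction.

Now let the output of T′ be active in J₀. By Lemma 4, every Y_{1,R} is active in J₀. We play the game defining val_d, with Challenger following an optimal strategy. We construct intervals J₀ ⊇ J₁ ⊇ … and legal answers B₁, B₂, … such that:

- throughout J_i, each copy of T in the modules of Y_{1,R₁}, …, Y_{i,R_i} carries at least a pebbles on its body;
- no store in B₁ ∪ … ∪ B_i is light at any time in J_i;
- every Y_{i+1,R} is active in J_i, or, when i = k, the port X is active in J_i.

Suppose J_{i−1} has been constructed and Challenger chooses R_i. The lower toll of T gives an interval J′ ⊆ J_{i−1} throughout which the copy of T in the module of Y_{i,R_i} carries at least a pebbles, and in which its input is active. By Lemma 4, J′ contains p = (2ℓg)^d disjoint intervals, in each of which all ports on which this module is built are active. For each such interval I, let B(I) be the set of stores that are never light in I.

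If some B(I) meets all demand paths with at most d nodes, put J_i = I and B_i = B(I). The three conditions hold, and we continue.

Otherwise, each B(I) misses some such path. There are at most g^d of these paths, so one path z₁ → … → z_r is missed for at least (2ℓ)^d intervals I. By the claim, E_j is active in J′, where j = δ(z₁) ≤ i. Apply the lower toll of T and Lemma 4 successively to the modules of E_j, …, E_k. We obtain a subinterval of J′ in which X is active and throughout which k−j+1 further copies of T each carry at least a pebbles. The total is at least

$$ia+(k-j+1)a\ge (k+1)a,$$

which proves item 3 in this case.

If all k rounds are completed, then X is active in J_k. Throughout J_k, the body of T′ carries at least

$$ka+(1-2/\ell)K\,w(B_1\cup\dots\cup B_k)\ \ge\ ka+(1-2/\ell)K\,\mathrm{val}_d(\Gamma)$$

pebbles. In both cases, the bodies and cells counted are pairwise disjoint. ∎

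## 5. Small towers with nearly equal tolls

We first turn the graphs of (F3) into towers whose two tolls differ by a logarithmic factor.

**Lemma 8.** Let a be an integer with 2 ≤ a ≤ S and N ≥ 8c₀S log a. One can construct in time poly(N) a tower with lower toll a, upper toll O(a log N), and O(N(S/a + log N)) vertices.

*Proof.* Let H be the graph from (F3), with h vertices. Then N ≥ 8Sh/a. Put f = ⌈3S/a⌉ ≤ 4S/a. Since hf ≤ N, we can assign disjoint groups of f input vertices to the vertices of H.

An *expanded copy* of H has a *cell* for each vertex v of H. The cell consists of:

- the new vertices of a tree on the input group of v;
- a vertex v⁻ whose predecessors are the vertices u⁺, for the predecessors u of v in H;
- a vertex v⁺ whose predecessors are v⁻ and the root of the tree.

Take ⌊N/h⌋ ≥ 4S/a expanded copies, all sharing the input port. Pad the list of their vertices v⁺ with new sources to form a port. The output of the tower is the output of a mixer on this port.

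The size bound is immediate. A walk from an output crosses the mixer, at most 2h vertices v^±, and one tree. This gives upper toll O(h + log N) = O(a log N).

For the lower toll, suppose the output is active in J. Call a cell *bad* if its vertex v⁺ is untouched in J, or if it contains a vertex that is not free for J. By Lemma 3, there are at most 4S bad cells. Fix a copy with at most a bad cells, and let U be the corresponding set of vertices of H.

For v ∉ U, consider the maximal subintervals of J throughout which the cell of v contains a pebble. Call such a subinterval an *episode* of v if v⁺ is touched in it. Every v ∉ U has an episode, and no episode contains an endpoint of J.

If a run of a vertex in the cell meets an episode, it lies inside that episode. Following predecessors from v⁺ therefore shows two things:

(i) the whole input group of v is touched during the episode;

(ii) at some time in the episode, u⁺ is pebbled for every predecessor u of v.

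For t ∈ J, let P′_t be the set of vertices v ∉ U that have an episode containing t. Let U* consist of U and all predecessors of vertices in U, so |U*| ≤ 3a. Consider the sets P′_t ∪ U* for t ∈ J, with an empty set added at each end.

This sequence is a trace on H. The predecessors of a vertex of U are present throughout J. For v ∉ U, every run contains an episode, and (ii) supplies the required time. The trace touches every vertex of H. By (F3), |P′_t| ≥ 3a for some t.

Let J′ be the maximal interval around t on which |P′| ≥ a. Since P′ is empty at both endpoints of J, the times immediately before and after J′ lie in J. At each of these two times, |P′| < a. Hence at least a of the episodes containing t lie inside J′. By (i), at least af ≥ 3S inputs are touched in J′. Throughout J′, at least a cells contain pebbles. ∎

Composition with a trivial game now removes the logarithmic discrepancy.

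**Proposition 9.** There is an absolute constant c with the following property. Let ℓ ≥ 3 and λ = cℓ log N. Let M be a power of two such that

$$\lambda^2\le M\le S\qquad\text{and}\qquad \lambda^2S\le N .$$

One can construct in time poly(N) a tower with lower toll (1−2/ℓ)M, upper toll (1+1/ℓ)M, and O(λ²NS/M) vertices.

*Proof.* Choose r with λ/2 < 2^r ≤ λ, and put a = M/2^r. Then a ≥ λ ≥ r. Let T₀ be the tower from Lemma 8. It has O(λNS/M) vertices.

Let Γ₀ be the one-round game with a single node z, of weight 1 and deadline 1, and with 𝓡₁ = {{z}}. Then val(Γ₀) = val₁(Γ₀) = 1 and g = 3. For j = 0, …, r−1, obtain T_{j+1} from T_j by Theorem 7, using Γ₀, K = 2^j a and d = 1. The hypotheses of Lemma 8 and Theorem 7 hold when c is large enough.

By induction, T_j has lower toll (1−2/ℓ)2^j a. The tower T_r has upper toll

$$O(a\log N)+\sum_{j<r}\bigl(2^ja+O(\log N)\bigr)\le M+O(a\log N)=M+O\!\left(\frac{M}{c\ell}\right).$$

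The implied constants do not depend on c, so this is at most (1+1/ℓ)M for large c. Finally, |T_{j+1}| ≤ 2|T_j| + O(N log N), which gives the size bound. ∎

## 6. Proof of Theorem 1

Let Φ = Q₁x₁ ⋯ Q_νx_ν ψ be a quantified Boolean formula, where ψ is a nonempty CNF with three distinct literals in each clause. Deciding the truth of Φ is PSPACE-complete [SM].

We define a game Γ_Φ with k = 2ν+1 rounds and unit weights.

**Nodes and edges.** Each literal y has a *top* node y, a *bottom* node y′, and an edge y′ → y. For each existential variable x_i, add the edge $\bar x_i'\to x_i'$.

**Deadlines.** Every top node has deadline 2ν+1. The node $\bar x_i'$ has deadline 2i−1. The node $x_i'$ has deadline 2i if x_i is existential, and 2i−1 if x_i is universal.

**Challenger's choices.** Let F_i consist of all top nodes and the bottom nodes of the variables x_j with j > i.

- In round 2i−1, if x_i is existential, the only choice is $F_i\cup\{x_i'\}$.
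- In round 2i−1, if x_i is universal, the choices are $F_i\cup\{x_i'\}$ and $F_i\cup\{\bar x_i'\}$.
- In round 2i, the only choice is F_i.
- In round 2ν+1, the choices are the clauses of ψ, viewed as sets of top nodes.

These families are nested as required.

**Lemma 10.** If Φ is true, then val(Γ_Φ) ≤ 2ν+2. If Φ is false, then val₂(Γ_Φ) ≥ 2ν+3.

*Proof.* Suppose Φ is true. Pebbler keeps all nodes he has chosen, and assigns x_i a value in round 2i−1. For an existential variable, he follows a winning strategy for Φ. For a universal variable, he makes false the literal whose bottom node Challenger added to F_i. He then chooses the top node of the true literal and the bottom node of the false literal.

There are no demand paths among the four nodes of x_i before round 2i−1. In rounds 2i−1 through 2ν, a demand path ending at a top node y contains the edge y′ → y, so it is met.

A demand path ending at a bottom node of x_i occurs only in round 2i−1. For an existential variable it is the edge $\bar x_i'\to x_i'$. For a universal variable it is the single node added by Challenger. In both cases it is met.

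In the last round, Pebbler adds the three top nodes of the chosen clause. At least one has already been chosen, so he pays at most 2ν+2.

Now suppose Φ is false. Challenger constructs an assignment as follows.

- For an existential x_i, the demand path $\bar x_i'\to x_i'$ forces Pebbler to choose a bottom node in round 2i−1. Challenger makes false one literal whose bottom node was chosen.
- For a universal x_i, Challenger follows his winning strategy for Φ and adds the bottom node of the false literal to F_i. Pebbler must choose this node.

Thus the bottom node of every false literal is chosen. In round 2i, Pebbler must also meet both edges y′ → y belonging to x_i.

The final assignment falsifies a clause, and Challenger plays that clause. Pebbler must choose its three top nodes. They belong to three different variables, and each of these variables now has at least three chosen nodes. Every other variable has at least two. So Pebbler pays at least 2ν+3. ∎

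**Parameters.** Assume ε < 1, and put κ = ⌈20/ε⌉. Let m be an upper bound on the numbers of variables and clauses, at least a sufficiently large constant depending on ε. Then g = O(m). Choose:

- K, the least power of two that is at least m^κ;
- M, the least power of two that is at least (2ν+3)K;
- S = (k+1)M and ℓ = 16S/K;
- N, the least power of two that is at least Km^{12}.

We have S = O(Km²), ℓ = O(m²) and λ = O(m² log m). Also 9S(2ℓg)³ = O(Km^{11}). Hence the hypotheses of Proposition 9 hold, as do those of Theorem 7 with d = 2.

Compose the tower from Proposition 9 with Γ_Φ, using K as the unit in Theorem 7. Let G be the graph obtained by Lemma 6. The construction takes polynomial time, and

$$n=O(m\cdot\lambda^2NS/M)+O(m^2N\log N)\le Km^{19}.$$

Put s = kM + (2ν+2)K + K/4. If Φ is true, then kM/ℓ ≤ K/16 gives

$$\mathrm{Rev}(G)\le k(1+1/\ell)M+(2\nu+2)K+O(m\log N)\le s .$$

If Φ is false, then M ≥ (2ν+3)K and 2S/ℓ = K/8 give

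$$\mathrm{BW}(G)\ge(1-2/\ell)\bigl(kM+(2\nu+3)K\bigr)\ge kM+(2\nu+3)K-K/8\ge s+K/2 .$$

The lower toll used here is at most S, as Lemma 6 requires. Finally,

$$n^{1-\varepsilon}\le K^{1-\varepsilon}m^{19}\le Km^{19-\kappa\varepsilon}\le K/2 .$$

This proves Theorem 1. ∎

## 7. Proof of Theorem 2

We first encode τ_q by a game with a constant number of rounds. Repeated composition then makes the game value dominate the tolls.

### 7.1 A Ramsey lemma

Let 𝒳 be the set of strictly increasing q-tuples from [k] = {1, …, k}, ordered coordinatewise. A *sample* is a sequence

$$\theta_0<\xi_1<\theta_1<\dots<\xi_q<\theta_q<\xi_{q+1}$$

in [k]. Its two tuples are ξ = (ξ₁, …, ξ_q) and ξ⁺ = (ξ₂, …, ξ_{q+1}). The sample is *good* for a function f : 𝒳 → [k] ∪ {∞} if

$$f(\xi^+)\le\theta_{i+1}\ \Longrightarrow\ f(\xi)\le\theta_i\qquad\text{for all }0\le i<q .$$

**Lemma 11.** For all q ≥ 1 and γ > 0, there are an integer k and a distribution on samples with the following property. For every nondecreasing f, a random sample is good for f with probability at least 1−γ.

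*Proof.* By the minimax theorem, it suffices to find k such that, for every distribution on nondecreasing functions f, some fixed sample is good with probability at least 1−γ.

Put η = γ/(q(q+1)). For an increasing tuple A = (a₀, …, a_q) and 0 ≤ i < q, let 𝓔_i(A) be the event

$$f(A\text{ with }a_i\text{ deleted})\le a_i .$$

Colour A by the vector $(\lfloor \Pr[\mathcal E_i(A)]/\eta\rfloor)_{0\le i<q}$. The number of colours depends only on q and γ. By Ramsey's theorem, for k large enough in terms of q and γ, there is a set of 2q+2 elements whose increasing (q+1)-tuples all have the same colour. Take this set as the sample.

Suppose two increasing tuples A and A′ from this set differ in only one position. By monotonicity, one of 𝓔_i(A) and 𝓔_i(A′) contains the other. Their probabilities differ by less than η, so their symmetric difference has probability less than η.

Fix i and consider

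$$A=(\xi_1,\dots,\xi_i,\theta_i,\xi_{i+1},\dots,\xi_q),\qquad
A'=(\xi_2,\dots,\xi_{i+1},\theta_{i+1},\xi_{i+2},\dots,\xi_{q+1}).$$

Then 𝓔_i(A) is the event f(ξ) ≤ θ_i, and 𝓔_i(A′) is the event f(ξ⁺) ≤ θ_{i+1}. Since A ≤ A′ coordinatewise, we can turn A into A′ by changing one position at a time, from last to first. All intermediate tuples are increasing. The two events therefore differ with probability at most (q+1)η. A union bound over i completes the proof. ∎

### 7.2 From vertex deletion to a deadline game

Fix q and γ, and take k and the distribution from Lemma 11. Let μ(x) be the probability that ξ = x. Fix an integer L ≥ |𝒳|/γ. None of these data depends on the input DAG D = (V, A).

Define a k-round game Γ_D as follows.

- The nodes are the pairs (v, x) ∈ V × 𝒳.
- The node (v, x) has weight ⌊Lμ(x)⌋+1 and deadline x_q.
- There is an edge (u, x) → (v, y) if u → v is an edge of D and y_i ≤ x_{i+1} for all 1 ≤ i < q.
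- Challenger's only choice in round i is R_i = {(v, x) : x₁ > i}.

The node graph is acyclic because D is acyclic, and the sets R_i are nested. Challenger has no real choices, so each value of the game is the least weight of a set meeting the relevant demand paths of all rounds.

**Lemma 12.** We have

$$\mathrm{val}(\Gamma_D)\le(1+\gamma)L\,\tau_q(D)\qquad\text{and}\qquad \mathrm{val}_{q+1}(\Gamma_D)\ge L\bigl(\tau_q(D)-q\gamma|V|\bigr).$$

*Proof.* For the first inequality, let U meet all paths of D with q+1 vertices. The set U × 𝒳 has weight at most (1+γ)L|U|. We show that it meets every demand path.

For v ∉ U, let σ(v) ∈ [q] be the largest number of vertices on a path in D−U starting at v. Consider an edge (u, x) → (v, y) with u, v ∉ U. Then σ(v) < σ(u), so

$$y_{\sigma(v)}\le x_{\sigma(v)+1}\le x_{\sigma(u)} .$$

Consequently, any path from (u, x) to (v, y) that avoids U × 𝒳 satisfies

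$$y_1\le y_{\sigma(v)}\le x_{\sigma(u)}\le x_q .$$

A demand path of round i would require x_q ≤ i < y₁, which is impossible.

For the second inequality, let B meet all demand paths with at most q+1 nodes. Define f_{v,0}(x) = x_q and, for 1 ≤ j ≤ q,

$$f_{v,j}(y)=\min\{f_{u,j-1}(x):\ (u,x)\to(v,y),\ (u,x)\notin B\},$$

where min ∅ = ∞. Thus f_{v,j}(y) is the least starting deadline of a path with j+1 nodes that ends at (v, y) and whose first j nodes avoid B. Increasing y can only remove incoming edges, so f_{v,j} is nondecreasing.

Draw a sample. Let U be the set of vertices v such that (v, ξ) ∈ B or the sample is not good for one of f_{v,1}, …, f_{v,q}. By Lemma 11,

$$\mathbb E|U|\le \sum_{(v,x)\in B}\mu(x)+q\gamma|V|\le w(B)/L+q\gamma|V| .$$

It remains to show that U always meets every path v₀ → … → v_q in D. Suppose such a path avoids U. We prove by induction that

$$f_{v_j,j}(\xi)\le\theta_{q-j}\qquad(0\le j\le q).$$

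For j = 0, this says ξ_q ≤ θ_q. For j ≥ 1, there is an edge (v_{j−1}, ξ) → (v_j, ξ⁺), and its tail is outside B. Hence

$$f_{v_j,j}(\xi^+)\le f_{v_{j-1},j-1}(\xi)\le\theta_{q-j+1}.$$

The sample is good for f_{v_j,j}, which completes the induction step.

For j = q, we obtain a path with q+1 nodes that starts at a node of deadline at most θ₀ and ends at (v_q, ξ). Its first q nodes avoid B. So does its last node, because v_q ∉ U. Since ξ₁ > θ₀, it is a demand path of round θ₀. This contradicts the choice of B. ∎

### 7.3 Amplification

Use (F4) for part (a), and (F5) with q large enough for part (b). In either case there are constants q and 0 < α < β, with β/α > C, such that it is NP-hard to distinguish

$$\text{YES: }\tau_q(D)\le\alpha|V|\qquad\text{from}\qquad\text{NO: }\tau_q(D)\ge\beta|V| .$$

By taking disjoint copies of D, we may assume that |V| exceeds any required constant. Choose γ > 0 small enough that

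$$C':=\frac{\beta-q\gamma}{(1+\gamma)\alpha}>C .$$

Put Γ = Γ_D, d = q+1 and e = (1+γ)Lα|V|. By Lemma 12, val(Γ) ≤ e in the YES case, and val_d(Γ) ≥ C′e in the NO case. The numbers k and d and all weights are bounded by constants, and e = O(g).

Since C′ > C, we can choose constants ℓ ≥ 3 and r such that

$$1-\frac2\ell\ \ge\ C\rho,\qquad\text{where }\ \rho=\frac1{C'}+3\Bigl(\frac{k}{k+1}\Bigr)^{r}.$$

Let M be the least power of two that is at least g², and let N be the least power of two that is at least g^{d+4}. Put

$$S=(k+1)^rM,\qquad K=\lceil M/(C'e)\rceil .$$

Let T₀ be the tower from Proposition 9. For j = 0, …, r−1, obtain T_{j+1} by composing T_j with Γ, using the unit (k+1)^j K in Theorem 7. All hypotheses hold for large g, because λ = O(log g), S = O(g²) and 9S(2ℓg)^{d+1} = O(g^{d+3}).

Let G be obtained from T_r by Lemma 6. Since r is constant, the construction takes polynomial time. Put s = ⌊ρS⌋.

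**NO case.** We claim that T_j has lower toll

$$a_j=(1-2/\ell)(k+1)^jM .$$

This holds for j = 0. Since K·val_d(Γ) ≥ M, Theorem 7 gives T_{j+1} the lower toll ka_j + a_j = a_{j+1}. Therefore

$$\mathrm{BW}(G)\ge(1-2/\ell)S\ge Cs .$$

**YES case.** The towers T_j have upper tolls b_j satisfying b₀ ≤ 2M and

$$b_{j+1}\le kb_j+(k+1)^j\Delta,\qquad\text{where }\ \Delta=Ke+O(g\log N)=M/C'+o(M).$$

By induction, b_j ≤ 2k^j M + (k+1)^j Δ. For large g, it follows that

$$\mathrm{Rev}(G)\le b_r+2\log N+1\le 3k^rM+(k+1)^rM/C'=\rho S .$$

As Rev(G) is an integer, Rev(G) ≤ s. This proves Theorem 2. ∎
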